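\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Cov}{\mathrm{Cov}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Non-uniqueness for stochastic Volterra equations\\ in space and time with Lipschitz coefficients}
\author{Claude}
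\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Lipschitz condition does not guarantee uniqueness for stochastic Volterra equations in space and time. For Gaussian noise and kernels with an isolated singularity that is not square-integrable, we construct infinitely many strong solutions with different laws. This applies to the stochastic heat equation in every dimension $d\geq2$, even when it is driven by a single Brownian motion. The coefficient $\si$ can be any convex Lipschitz function that is not affine, and the solutions then have uniformly bounded moments of every order below two. If $\si$ is non-negative and monotone near $\pm\infty$, the heat equation has only one solution with bounded moments of order $q<2$ if and only if $d=1$ or $\si(u)=O(|u|^{q/2})$. For symmetric L\'evy white noise with bounded jumps, within the range of the classical existence theory, we determine the L\'evy measures for which uniqueness holds for all Lipschitz coefficients.
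\end{abstract}

\noindent{\em AMS 2020 Subject Classifications:} primary: 60H15, 60H20; secondary: 35A02, 60G51, 60G60

\medskip
\noindent{\em Keywords:} ambit field, convex integration, L\'evy basis, mild solution, non-uniqueness in law, stochastic heat equation, stochastic Volterra equation

\section{Introduction}

Since It\^o's work in the 1940s it has been known that the equation
\begin{equation}\label{SDE}
\dd X(t)=\si(X(t))\,\dd B(t)
\end{equation}
has exactly one solution for a given initial value if $\si$ is Lipschitz continuous. No integrability has to be assumed: two solutions can be stopped before they become large, and Gronwall's lemma does the rest.

Pham and Chong \cite{PC} proved a statement of the same kind in space and time, for the Volterra-type Ornstein-Uhlenbeck equation
\begin{equation}\label{VOU}
X(t,x)=V(t,x)+\int_0^t\!\int_{\R^d}X(t-s,x-y)\,\mu(\dd s,\dd y)+\int_0^t\!\int_{\R^d}g(t-s,x-y)\,\La(\dd s,\dd y).
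\end{equation}
Their uniqueness class involves no moments. It only requires certain convolutions with the drift measure $\mu$ and its resolvent $\rho$ to converge absolutely. The random part of the solution is the convolution of the noise $\La$ with the kernel $G=g-\rho*g$. In \eqref{VOU} the noise is additive, whereas applications of ambit fields usually call for stochastic volatility \cite{BBV}. If the volatility is a function of the state, as in \eqref{SDE}, one arrives at
\begin{equation}\label{eq}
X(t,x)=V(t,x)+\int_0^t\!\int_{\R^d}G(t-s,x-y)\,\si(X(s,y))\,\La(\dd s,\dd y).
\end{equation}
The most important example is the stochastic heat equation, where
\begin{equation}\label{heat}
G(t,x)=(2\pi t)^{-d/2}\ee^{-|x|^2/(2t)}.
\end{equation}

For Lipschitz $\si$, Equation~\eqref{eq} has exactly one solution with bounded moments of a suitable order. This is due to Walsh \cite{Walsh} and Dalang \cite{Dalang} for Gaussian noise, where the order is two, and to Saint Loubert Bi\'e \cite{SLB} and Chong \cite{ChongV} for L\'evy noise. The moment condition becomes an obstacle when the noise is heavy-tailed. Chong \cite{ChongH} constructed solutions in that case without being able to show uniqueness. Berger, Chong and Lacoin \cite{BCL} obtained uniqueness for linear $\si$ under an integrability condition on the solution, and the Lipschitz case is recorded as open in \cite{Jim}. In view of \eqref{SDE} and \eqref{VOU}, one would like to know whether such side conditions are needed at all, that is, whether Equation~\eqref{eq} by itself determines its solution.

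The goal of this article is to answer this question. The answer is negative, even for the most regular noise. A special case of our results is that for $d\geq2$ and a real Brownian motion $B$, the equation
\begin{equation}\label{example}
\dd X(t,x)=\tfrac12\Delta X(t,x)\,\dd t+|X(t,x)|\,\dd B(t),\qquad X(0,x)=0,
\end{equation}
has non-zero solutions which are adapted to $B$ and satisfy $\sup_{t\leq T,\,x\in\R^d}\E[|X(t,x)|^q]<\infty$ for all $q<2$ and $T>0$. For $q=2$ there is no such solution, so the uniqueness class of Walsh and Dalang is sharp.

The mechanism is as follows. Consider a deterministic volatility which is very large on one small ball at a time and moves this ball quickly through a region $D_0$. It turns any Gaussian noise into an approximate space--time white noise on $D_0$. If $G$ is not square-integrable, an arbitrarily weak white noise produces a field $w$ of prescribed size which oscillates on a very small scale. A nonlinear $\si$ rectifies these oscillations: $\si(w)$ has a non-zero local average, and the noise only sees this average. Hence a volatility that is put in by hand on $D_0$ can be replaced by the response of the equation to a volatility that is put in by hand on a much smaller set $D_1$. We repeat this step indefinitely, and in the limit nothing is put in by hand.

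The idea of trading a defect for a smaller one by adding fast oscillations goes back to Nash \cite{Nash} and underlies convex integration \cite{DLS}. The oscillations are concentrated in space in \cite{MS} and also in time in \cite{CL}, and stochastic equations are treated in \cite{HZZ}. These works concern equations with quadratic nonlinearities or rough velocity fields. The known counterexamples to uniqueness for stochastic heat equations, such as \cite{MMP}, have coefficients that are only H\"older continuous. We are not aware of an earlier example with a Lipschitz coefficient. Note also that, unlike Tychonoff's solutions of the heat equation, ours do not come from spatial infinity.

The paper is organized as follows. Section~\ref{prelim} describes the noise and recalls the classical solution theory. Section~\ref{gauss} treats Gaussian noise: Theorem~\ref{mainG} gives non-uniqueness for general singular kernels, and Corollary~\ref{corG} gives the exact uniqueness classes for the heat equation. In Section~\ref{levy} we turn to L\'evy white noise, for which Theorem~\ref{mainL} provides a necessary and sufficient condition on the L\'evy measure. All proofs are in Section~\ref{proofs}.

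\section{Preliminaries}\label{prelim}

We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\P)$ satisfying the usual conditions. Points in space and time are written $\xi=(t,x)$ and $\eta=(s,y)$, and $|D|$ is the Lebesgue measure of $D$. Throughout, $V$ is a bounded measurable function, $\si\colon\R\to\R$ is Lipschitz continuous and $G(t,x)=0$ for $t\leq0$.

\subsection{The noise}

We consider two settings. In both, $\La$ is adapted and its increments after time $t$ are independent of $\mathcal F_t$.

\medskip\noindent\textbf{Setting (G).} Let $f$ be a non-negative, locally integrable, positive definite function on $\R^d$ that does not vanish almost everywhere, and put
\[ \|\phi\|_f^2:=\int_{\R^d}\int_{\R^d}\phi(y)\phi(y')f(y-y')\,\dd y\,\dd y'. \]
The noise $\La$ is centered Gaussian with $\E[\La(\phi)^2]=\int_0^\infty\|\phi(s,\cdot)\|_f^2\,\dd s$. The case $f\equiv1$ corresponds to a single Brownian motion. A predictable field $H$ is called integrable if $\int_0^\infty\|\,|H(s,\cdot)|\,\|_f^2\,\dd s<\infty$ almost surely. Its integral is that of \cite{Walsh}, extended by stopping. The kernel $G$ is measurable and non-negative with
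\begin{equation}\label{Gass}
\int_0^T\Big(\|G(t,\cdot)\|_{L^1}^2+\|G(t,\cdot)\|_f^2\Big)\,\dd t<\infty,\qquad T>0.
\end{equation}
For the heat kernel this is Dalang's condition. In this setting we put $r:=2$.

\medskip\noindent\textbf{Setting (L).} The kernel $G$ is the heat kernel, and $\La$ is a homogeneous L\'evy basis with characteristics $(0,0,\nu)$. The L\'evy measure $\nu\neq0$ is symmetric and concentrated on $[-1,1]$, and
\begin{equation}\label{Lass}
\int|z|^r\,\nu(\dd z)<\infty\quad\text{for some }r\in(1,2]\text{ with }r<p:=1+2/d.
\end{equation}
We write $\pi_\La$ for the jump measure of $\La$ and $\bar\pi_\La$ for its compensated version, and we set
\[ \bar\nu(\eps):=\nu(\{|z|>\eps\}),\qquad\psi_a(A):=\int(1\wedge|Az|^a)\,\nu(\dd z). \]
A predictable field $H$ is integrable if and only if $\int\psi_2(H(\eta))\,\dd\eta<\infty$ almost surely, see \cite[Theorem~4.1]{CK}. Its integral is then $\int zH\one_{\{|zH|\leq1\}}\,\dd\bar\pi_\La+\int zH\one_{\{|zH|>1\}}\,\dd\pi_\La$. By symmetry, no drift appears if the jumps are split at another level.

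\medskip
In both settings the integrable fields form a vector space, a predictable field dominated by an integrable one is integrable, and the dominated convergence theorem holds in probability. We write
\[ \Phi H(\xi):=\int G(\xi-\eta)H(\eta)\,\La(\dd\eta) \]
if the integrand is integrable for every $\xi$, and we always choose a predictable version (cf.\ \cite[Lemma~6.2]{ChongV}). In Setting (G) we also need the square function
\[ SH(\xi):=\Big(\int_0^t\|G(t-s,x-\cdot)\,|H(s,\cdot)|\,\|_f^2\,\dd s\Big)^{1/2}. \]
It is monotone in $|H|$ and subadditive.

\subsection{Solutions with bounded moments}

\begin{Definition}
A \emph{solution} to \eqref{eq} is a predictable field $X$ such that $\Phi\si(X)$ is defined and \eqref{eq} holds almost surely for every $(t,x)\in\R_+\times\R^d$. It is \emph{strong} if it is adapted to the completed filtration generated by $\La$. Versions are identified. For $q>0$ we let $B^q$ be the space of predictable fields with
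\[ \|X\|_{q,T}:=\sup_{t\leq T,\,x\in\R^d}\E[|X(t,x)|^q]^{1/q}<\infty\quad\text{for all }T, \]
and $B^0$ is the space of all predictable fields.
\end{Definition}

The following facts are standard, see \cite{Dalang} for Setting (G) and \cite{SLB,ChongV} for Setting (L). The map $\Phi$ sends $B^r$ into itself, and there is a locally integrable function $\gamma$ with
\begin{equation}\label{basic}
\|\Phi H\|_{r,t}^r\leq\int_0^t\gamma(t-s)\|H\|_{r,s}^r\,\dd s.
\end{equation}
Equation~\eqref{eq} has exactly one solution in $B^r$. This solution is strong. We denote it by $U$ and call it the \emph{classical solution}. In Setting (G) it belongs to $B^4$. In Setting (L) it belongs to $B^{r'}$ for every $r'\geq r$ with $r'\leq 2$ and $r'<p$, because \eqref{Lass} also holds for $r'$.

The same theory shows that it is enough to solve \eqref{eq} up to an error in $B^r$.

\begin{Proposition}\label{correct}
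Let $Y$ be a predictable field for which $\Phi\si(Y)$ is defined, and put $Z:=V+\Phi\si(Y)-Y$. Suppose that there are stopping times $\tau_N\uparrow\infty$ with $Z\one_{[0,\tau_N]}\in B^r$. Then \eqref{eq} has a solution $X$ with $(X-Y)\one_{[0,\tau_N]}\in B^r$ for all $N$. If $Z=0$ up to time $t_0$, then $X=Y$ up to time $t_0$.
\end{Proposition}

\section{Gaussian noise}\label{gauss}

In this section we work in Setting (G). We call $G$ \emph{singular} if for every $T>0$ and every neighborhood $O$ of the origin in $\R^{d+1}$,
\begin{equation}\label{sing}
\int_O G(\xi)^2\,\dd\xi=\infty\qquad\text{and}\qquad\int_{([0,T]\times\R^d)\setminus O}G(\xi)^2\,\dd\xi<\infty.
\end{equation}
With a standard normal variable $\zeta$ we put $\bar\si(a):=\E[\si(a\zeta)]$.

\begin{Theorem}\label{mainG}
Let $G$ be singular and $0\leq q<2$. Assume that along some sequence $a\to\infty$,
\begin{equation}\label{N}
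\frac{|\bar\si(a)|}{a^{q/2}}\to\infty\qquad\text{and}\qquad\E[|\si(a\zeta)|]=O(|\bar\si(a)|).
\end{equation}
Then for every $t_0>0$ there is a strong solution $X$ to \eqref{eq} such that
\begin{enumerate}
\item $X$ and $S\si(X)$ belong to $B^q$,
\item $X=U$ up to time $t_0$, and $\|X\|_{2,t_0+2}=\infty$.
\end{enumerate}
In particular, there are infinitely many strong solutions in $B^q$ with different laws. If \eqref{N} holds along one sequence for all $q<2$, then $X$ can be chosen such that (1) holds for all $q<2$.
\end{Theorem}

The heat kernel is singular exactly when $d\geq2$. In the remaining dimension, It\^o's theorem carries over.

\begin{Theorem}\label{uniqG}
If $G$ is the heat kernel and $d=1$, then $U$ is the only solution to \eqref{eq}.
\end{Theorem}

For volatility functions in the usual sense, that is, for non-negative $\si$, the two theorems lead to an exact criterion.

\begin{Corollary}\label{corG}
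Let $G$ be the heat kernel, let $\si\geq0$ be monotone near $+\infty$ and near $-\infty$, and let $0\leq q<2$. Then $U$ is the only solution in $B^q$ if and only if
\[ d=1\qquad\text{or}\qquad\si(u)=O(|u|^{q/2})\text{ as }|u|\to\infty. \]
In particular, if $d\geq2$, then \eqref{eq} has only one solution if and only if $\si$ is bounded.
\end{Corollary}

\begin{Remark}
\begin{enumerate}
\item If $q\geq1$, the bound on $S\si(X)$ means that the stochastic integrals in \eqref{eq} are terminal values of true martingales. It also allows the use of the stochastic Fubini theorem \cite{Ver}. For the heat equation with a bounded initial condition, $X$ is therefore a solution in the sense of distributions as well.
\item The second condition in \eqref{N} is automatic if $\si\geq0$. The theorem says nothing about odd coefficients, or about $\si(u)=cu+o(|u|)$ with $c\neq0$. We do not have a criterion in these cases.
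\end{enumerate}
\end{Remark}

\begin{Example}[Coefficients]
Suppose that $\si(u)/|u|\to c_\pm$ as $u\to\pm\infty$ with $c_++c_-\neq0$. Then $\bar\si(a)/a\to(c_++c_-)/\sqrt{2\pi}$, so \eqref{N} holds for all $q<2$. This includes every convex or concave Lipschitz function that is not affine. The choice $\si(u)=|u|$ gives the claim about \eqref{example}. The choice $\si(u)=\sqrt{1+u^2}$ shows that neither smoothness nor non-degeneracy of $\si$ restores uniqueness in law.
\end{Example}

\begin{Example}[Kernels and noises]
For the heat kernel in dimension $d\geq2$, Theorem~\ref{mainG} applies to every bounded $f$ and to the Riesz kernels $f(x)=|x|^{-\beta}$ with $0<\beta<2$. A damping factor $\ee^{-\lambda t}$ in $G$, as for Ornstein-Uhlenbeck processes, affects neither \eqref{Gass} nor \eqref{sing}. The kernel of $\partial_t+(-\Delta)^{\alpha/2}$ with $0<\alpha<2$ satisfies $\|G(t,\cdot)\|_{L^2}^2=ct^{-d/\alpha}$ and is singular when $\alpha\leq d$. For $\alpha\leq1$ and bounded $f$, uniqueness thus fails already on the real line.
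\end{Example}

\section{L\'evy noise}\label{levy}

In this section we work in Setting (L). Here the outcome depends on the noise, through the condition
\begin{equation}\label{R}
\int_{|z|\leq\eps}|z|^{1+2/d}\,\nu(\dd z)=O\big(\eps^{1+2/d}\,\bar\nu(\eps)\big),\qquad\eps\to0.
\end{equation}

\begin{Theorem}\label{mainL}
\begin{enumerate}
\item If $d=1$ or \eqref{R} holds, then $U$ is the only solution to \eqref{eq}, for all $V$ and all Lipschitz functions $\si$.
\item If $d\geq2$ and \eqref{R} fails, then there is a smooth function $\si$ with $0\leq\si(u)\leq|u|$ and $|\si'|\leq2$ that has the following property. For all $V$ and $t_0>0$, Equation~\eqref{eq} has a strong solution $X$ with $X=U$ up to time $t_0$ and $\|X\|_{r,t_0+2}=\infty$. In particular, there are infinitely many strong solutions with different laws.
\end{enumerate}
\end{Theorem}

\begin{Example}
Condition \eqref{R} holds if $\nu$ is finite. By Karamata's theorem it also holds for truncated $\alpha$-stable noise with $\alpha<1+2/d$. It is a condition on the regularity of $\nu$ rather than on its size. For instance,
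\[ \nu=\sum_{k\geq1}k!\,(\delta_{z_k}+\delta_{-z_k}),\qquad z_k=\ee^{-k!}, \]
has finite moments of all positive orders, so $\La$ has finite variation and Blumenthal-Getoor index zero. But the ratio of the two sides of \eqref{R} is at least $k/2$ at $\eps=z_k$, so uniqueness fails in every dimension $d\geq2$.
\end{Example}

Thus a uniqueness theorem for general L\'evy noise must restrict the class of solutions, even if the jumps are bounded. Theorem~\ref{mainL} does not address uniqueness within the localized moment classes used in \cite{ChongH} for heavy-tailed noise.

\section{Proofs}\label{proofs}

Constants $C$ may change from line to line, and $L$ is the Lipschitz constant of $\si$. The constructions take place in the filtration generated by $\La$, so that they yield strong solutions.

\subsection{Auxiliary results}\label{aux}

\begin{proof}[Proof of Proposition~\ref{correct}]
The map $v\mapsto\si(Y+v)-\si(Y)$ is Lipschitz continuous and vanishes at $0$. By \eqref{basic} and Picard iteration, the equation
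\[ v_N=Z\one_{[0,\tau_N]}+\Phi\big(\si(Y+v_N)-\si(Y)\big) \]
has a unique solution in $B^r$. By \eqref{basic} and Gronwall's lemma, $v_N$ and $v_{N+1}$ agree up to time $\tau_N$, and they vanish up to time $t_0$ if $Z$ does. Let $v:=v_N$ on $[0,\tau_N]$. Then $X:=Y+v$ is the desired solution.
\end{proof}

We use the following consequences of the continuity of translations in $L^1$. The \emph{cubes of mesh $1/N$} are the half-open cubes of the grid $N^{-1}\mathbb Z^{d+1}$.

\begin{Lemma}\label{mix}
Let $K\subseteq\R^{d+1}$ be a bounded Borel set.
\begin{enumerate}
\item Let $\rho\in L^1$ and $\eps>0$. If $N$ is large enough, then $\|\rho*\pi-\rho*\one_K\|_{L^1}\leq\eps$ for every measure $\pi$ with $\pi(Q)=|K\cap Q|$ for all cubes $Q$ of mesh $1/N$.
\item Let $\rho_n\geq0$ be bounded in $L^1$, and suppose that the mass of $\rho_n$ outside any neighborhood of the origin tends to $0$. Then $\rho_n*\one_K-\|\rho_n\|_{L^1}\one_K\to0$ in $L^1$.
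\end{enumerate}
\end{Lemma}

Our constructions produce series which converge only at almost every point. Since \eqref{eq} has to hold at every point, we translate them randomly. Fix $t_0>0$. The $\si$-field generated by $\La$ up to time $t_0$ has no atoms, so it carries a random variable $\Xi$ with the uniform distribution on $\mathcal C:=(t_0,t_0+1)\times(0,1)^d$.

For a deterministic function $h$ and a set $D$ in $\R_+\times\R^d$, put $\tilde h:=h(\cdot-\Xi)$ and $\tilde D:=D+\Xi$. More generally, if a field $F$ is built from such functions by stochastic convolutions and pointwise operations, then $\tilde F$ is the field built in the same way from their translates. All fields $F$ below are extended by zero to negative times. The noise after time $t_0$ is stationary and independent of $\Xi$. Given $\Xi$, the field $\tilde F$ therefore has the law of $F$ translated by $\Xi$. It follows that
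\begin{equation}\label{shift}
\|\tilde F\|_{r,T}\leq\|F\|_{*,T}:=\sup_Q\Big(\int_{Q\cap([0,T]\times\R^d)}\E[|F(\eta)|^r]\,\dd\eta\Big)^{1/r},
\end{equation}
where $Q$ runs through all translates of the unit cube. Moreover, a deterministic function that is finite almost everywhere is almost surely finite at $\xi-\Xi$, for every $\xi$.

\begin{Lemma}\label{tele}
In Setting (L) assume that $d\geq2$. Let $D_k$ be Borel sets with $|D_k|\leq2^{-k}$, and let $w_k\in B^r$ be fields as above such that for every $T$,
\begin{equation}\label{telecond}
\sum_{k\geq0}\Big(\|w_{k+1}\one_{D_k^c}\|_{*,T}+\big\|(|w_0|+\dots+|w_k|)\one_{D_k}\big\|_{*,T}\Big)<\infty.
\end{equation}
Then $Y:=U+\sum_{k\geq0}\tilde w_k$ converges almost surely at every point, and
\[ \si(Y)-\sum_{k\geq0}\si(\tilde w_{k+1})\one_{\tilde D_k}\in B^r. \]
\end{Lemma}

\begin{proof}
We have $\P[\xi\in\tilde D_k]\leq2^{-k}$. So almost surely $\xi$ lies in only finitely many $\tilde D_k$, and the convergence follows from \eqref{shift} and \eqref{telecond}. With $Y_k:=U+\tilde w_0+\dots+\tilde w_k$,
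\[ \big|\si(Y_{k+1})-\si(Y_k)-\si(\tilde w_{k+1})\one_{\tilde D_k}\big|\leq\big(|\si(0)|+2L|Y_k|\big)\one_{\tilde D_k}+L|\tilde w_{k+1}|\one_{\tilde D_k^c}. \]
Since $U\in B^{r'}$ for some $r'>r$, H\"older's inequality gives $\|(1+|U|)\one_{\tilde D_k}\|_{r,T}\leq C2^{-k(1/r-1/r')}$. Together with \eqref{telecond}, this shows that the right-hand sides are summable in $\|\cdot\|_{r,T}$. Now sum over $k$ and use that $\si(Y_0)\in B^r$.
\end{proof}

The last lemma of this subsection serves for the two uniqueness statements.

\begin{Lemma}\label{path}
Let $G$ be the heat kernel and $X$ be a solution. If $\int_0^T\int_{\R^d}|X(t,x)|^r\ee^{-c|x|^2}\,\dd x\,\dd t<\infty$ almost surely for all $c,T>0$, then $X=U$.
\end{Lemma}

\begin{proof}
There is a locally integrable function $\gamma_1$ such that, whenever $\Phi H$ is defined,
\[ \E[|\Phi H(\xi)|^r]\leq\int\gamma_1(t-s)G(\xi-\eta)\,\E[|H(\eta)|^r]\,\dd\eta. \]
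In Setting (L) this follows from the Burkholder-Davis-Gundy inequality, with $\gamma_1(t)=Ct^{-(r-1)d/2}$. In Setting (G) we use $2|HH'|\leq H^2+H'^2$ and the positive definiteness of $f$, which gives $f*G(t,\cdot)\leq(f*G(t,\cdot))(0)=\|G(t/2,\cdot)\|_f^2=:\gamma_1(t)$.

Let $v:=X-U$, and let $\tau$ be the first time $t\leq T$ at which $\int_0^t\int|v(s,y)|^rG(T+1-s,y)\,\dd y\,\dd s$ reaches $N$, with $\tau=T$ if there is none. The function
\[ m(t):=\int\E[|v(t,x)|^r\one_{\{t\leq\tau\}}]\,G(T+1-t,x)\,\dd x \]
is integrable on $[0,T]$. By the semigroup property it satisfies $m\leq L^r\gamma_1*m$, so it vanishes almost everywhere. Letting $N,T\to\infty$, we find $\si(X)=\si(U)$ almost everywhere, and then $X=U$ at every point by \eqref{eq}.
\end{proof}

To verify the hypothesis, fix $T$ and $0<c\leq1/(8T)$, and put
\[ \vp(y):=\ee^{-c|y|^2},\qquad H:=\vp\,\si(X)\one_{[0,T]},\qquad K_\xi(\eta):=\vp(x)^2G(\xi-\eta)/\vp(y). \]
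For large $T'$ we have $\vp(y)^{1/2}\leq CG(T'-s,y)$ for all $s\leq T$. Since $X$ is a solution, $\vp^{-1/2}H$ and $H$ are therefore integrable. From $|y|^2\leq2|x|^2+2|x-y|^2$ we get $K_\xi(\eta)\leq2^{d/2}G(2(t-s),x-y)$ for $t\leq T$. Hence, for $t\leq T$ and $r<1+2/d$,
\begin{equation}\label{weight}
\vp(x)^2(X-V)(\xi)=\int K_\xi H\,\dd\La,\qquad\sup_\eta\int_{[0,T]\times\R^d}K_\xi(\eta)^r\,\dd\xi<\infty.
\end{equation}
As $c$ is arbitrarily small, Lemma~\ref{path} applies once the stochastic integral in \eqref{weight} is known to have paths in $L^r([0,T]\times\R^d)$.

\subsection{Proofs for Section~\ref{gauss}}

We write $\|F\|_T$ for the norm of $L^2(\Omega\times[0,T]\times\R^d)$, which dominates $\|F\|_{*,T}$, and $n_F(\xi):=\E[F(\xi)^2]^{1/2}$. Let
\[ \kappa(z):=\int_0^T\!\int_{\R^d}G(t,x)G(t,x+z)\,\dd x\,\dd t. \]
By \eqref{Gass}, $\kappa f$ is integrable. It\^o's isometry gives
\begin{equation}\label{L2}
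\|\Phi H\|_T^2\leq\int_0^T\!\!\iint\big|\E[H(s,y)H(s,y')]\big|\,(\kappa f)(y-y')\,\dd y\,\dd y'\,\dd s\leq\|\kappa f\|_{L^1}\|H\|_T^2.
\end{equation}
The next lemma is the heart of the construction. It produces a Gaussian field of prescribed size on a given set $K$, whose nonlinear functions act on the noise like constants.

\begin{Lemma}\label{blockG}
Let $G$ be singular, $K\subseteq[0,1]\times\R^d$ be a bounded Borel set with $|K|>0$, and let $T\geq1$ and $a,\eps>0$. Then there is a number $\Theta\geq1/\eps$ with the following property. For all sufficiently large $A$ there is a Borel set $D\subseteq[0,1]\times\R^d$, contained in the $\eps$-neighborhood of $K$ and with $A^2|D|=\Theta$, such that $w:=\Phi(A\one_D)$ satisfies
\begin{align}
\|n_w-a\one_K\|_T&\leq\eps,\label{b1}\\
\big\|\Phi\big((\phi(w)-\E[\phi(a\zeta)])\one_K\big)\big\|_T&\leq\eps\qquad\text{for }\phi\in\{\si,|\si|\}.\label{b2}
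\end{align}
\end{Lemma}

\begin{proof}
\emph{Step 1: one ball.} Let $B_R$ be the ball of radius $R$ around $0\in\R^d$, and define
\[ e_R:=\|\one_{B_R}\|_f^2,\qquad\rho_R(t,x):=\|G(t,x-\cdot)\one_{B_R}\|_f^2\,\one_{[0,T]}(t),\qquad m_R:=\|\rho_R\|_{L^1}. \]
We have $e_R>0$. Otherwise, covering compact sets by translates of $B_R$, we would get $f=0$. By Fubini's theorem, $m_R=\iint_{B_R\times B_R}(\kappa f)(y-y')\,\dd y\,\dd y'$.

The function $\kappa$ dominates the corresponding function for $G\wedge n$, which is continuous. Since $G$ is not square-integrable, it follows that $\kappa(z)\to\infty$ as $z\to0$. Hence, as $R\to0$,
\begin{equation}\label{ratios}
\frac{m_R}{e_R}\geq\inf_{B_{2R}}\kappa\to\infty,\qquad\frac{m_R}{|B_R|}\leq\int_{B_{2R}}\kappa f\to0.
\end{equation}
Furthermore, $\rho_R(t,x)\leq\iint_{B_R\times B_R}G(t,x-y)^2f(y-y')\,\dd y\,\dd y'$. By \eqref{sing}, the mass of $\rho_R$ outside a fixed neighborhood of the origin is $O(e_R)=o(m_R)$. So Lemma~\ref{mix}(2) shows that $(\rho_R/m_R)*\one_K\to\one_K$ in $L^1$.

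\emph{Step 2: moving the ball.} Consider the finitely many cubes $Q$ of mesh $1/N$ with $|K\cap Q|>0$. For each of them let $z_Q$ be its spatial center, and let $I_Q$ be an interval in its time projection with
\[ |I_Q|=\frac{a^2|K\cap Q|}{A^2m_R}. \]
If $A$ is large, these intervals can be chosen pairwise disjoint. We put
\[ D:=\bigcup_QI_Q\times(z_Q+B_R),\qquad\Theta:=A^2|D|=a^2|K|\,|B_R|/m_R. \]
By \eqref{ratios}, $\Theta\geq1/\eps$ for small $R$. The set $D$ lies in the $\eps$-neighborhood of $K$ if $R$ and $1/N$ are small.

The field $w$ is centered Gaussian. Because only one ball is present at any time, its variance on $[0,T]\times\R^d$ is
\[ n_w^2=a^2\,\frac{\rho_R}{m_R}*\pi,\qquad\pi:=\frac{A^2m_R}{a^2}\sum_Q\mathrm{Leb}_{I_Q}\otimes\delta_{z_Q}, \]
and $\pi(Q)=|K\cap Q|$. By Step 1 and Lemma~\ref{mix}(1), the quantity
\[ \|n_w-a\one_K\|_T^2\leq\|n_w^2-a^2\one_K\|_{L^1([0,T]\times\R^d)} \]
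becomes arbitrarily small, uniformly in $A$, if we take first $R$ small and then $N$ large. This proves \eqref{b1}. The covariance of $w$ is non-negative, and
\begin{equation}\label{decor}
\int_0^T\!\!\iint\Cov[w(t,x),w(t,x')]\,\dd x\,\dd x'\,\dd t\leq a^2|K|\,\frac{e_R}{m_R}\int_0^T\|G(t,\cdot)\|_{L^1}^2\,\dd t.
\end{equation}
By \eqref{ratios}, the right-hand side tends to $0$ as $R\to0$.

\emph{Step 3: averaging.} The deterministic function $(\E[\phi(w)]-\E[\phi(a\zeta)])\one_K$ is bounded in absolute value by $L|n_w-a\one_K|$. By \eqref{L2} and Step 2, its contribution to \eqref{b2} is arbitrarily small. It remains to consider $H:=(\phi(w)-\E[\phi(w)])\one_K$.

For jointly Gaussian variables $w',w''$, the Gaussian interpolation formula gives $|\Cov[\phi(w'),\phi(w'')]|\leq L^2|\Cov[w',w'']|$. In particular, $\|H\|_T\leq L\|n_w\|_T$ stays bounded. For $\lambda>0$ we insert $\kappa f\leq\lambda+(\kappa f-\lambda)_+$ into \eqref{L2} and obtain
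\[ \|\Phi H\|_T^2\leq\lambda L^2\int_0^T\!\!\iint\Cov[w(t,x),w(t,x')]\,\dd x\,\dd x'\,\dd t+\|(\kappa f-\lambda)_+\|_{L^1}\|H\|_T^2. \]
By \eqref{decor}, this is arbitrarily small if we take first $\lambda$ large and then $R$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainG}]
Passing to a subsequence and replacing $(\si,\La)$ by $(-\si,-\La)$ if necessary, we may assume that $a\geq1$ and $\bar\si(a)>0$ along the sequence in \eqref{N}.

\emph{Step 1: the iteration.} We choose members $a_k$ of this sequence and sets $D_k$, and put
\[ A_k:=\bar\si(a_k),\qquad h_k:=A_k\one_{D_k},\qquad w_k:=\Phi h_k,\qquad P_k:=\si(w_{k+1})\one_{D_k}. \]
Let $a_0$ be arbitrary and $D_0:=[0,1]^{d+1}$. Given $a_k$ and $D_k$, apply Lemma~\ref{blockG} with $K=D_k$, $a=a_k$, $T=k+1$ and $\eps=2^{-k}$. Take $A=A_{k+1}=\bar\si(a_{k+1})$ for a large $a_{k+1}$, and let $D_{k+1}$ be the corresponding set. The number $\Theta=A_{k+1}^2|D_{k+1}|$ does not depend on $a_{k+1}$. By \eqref{N} we can therefore achieve
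\begin{equation}\label{choice}
a_{k+1}^q|D_{k+1}|\leq2^{-k-1},\qquad\big\|(a_k+|w_0|+\dots+|w_k|)\one_{D_{k+1}}\big\|_1\leq2^{-k}.
\end{equation}
Here $\|\cdot\|_1$ stands for $\|\cdot\|_T$ with $T=1$. If \eqref{N} holds for all $q<2$, we use exponents $q_k\uparrow2$ in \eqref{choice} instead of $q$. By \eqref{b1} and \eqref{b2},
\begin{equation}\label{close}
\|n_{w_{k+1}}-a_k\one_{D_k}\|_{k+1}\leq2^{-k},\qquad\|\Phi(P_k-h_k)\|_{k+1}\leq2^{-k}.
\end{equation}
All $D_k$ lie in a fixed bounded subset of $[0,1]\times\R^d$, we have $|D_k|\leq2^{-k}$, and $A_k^2|D_k|\to\infty$. The first estimate in \eqref{close} and the second in \eqref{choice} imply \eqref{telecond}. With $Y:=U+\sum_k\tilde w_k$, Lemma~\ref{tele} thus gives
\begin{equation}\label{decomp}
\si(Y)=\sum_{k\geq0}\tilde P_k+H_0,\qquad H_0\in B^2.
\end{equation}

\emph{Step 2: integrability.} For $H\in B^2$, the isometry reads $n_{SH}=n_{\Phi|H|}$. Hence $Sh_k=n_{w_k}$. By \eqref{b2} for $\phi=|\si|$,
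\[ n_{SP_k}\leq\frac{\E[|\si(a_k\zeta)|]}{A_k}\,n_{w_k}+e_k,\qquad\|e_k\|_{k+1}\leq2^{-k}, \]
and the fraction is bounded by \eqref{N}. Using \eqref{close} for large $k$ and \eqref{L2} for the finitely many remaining terms, we find for every $T$ that
\[ \sum_{k\geq0}(Sh_k+n_{SP_k})\leq C\sum_{k\geq0}a_k\one_{D_k}+e\quad\text{on }[0,T]\times\R^d,\qquad\text{with }\|e\|_T<\infty. \]
The series on the right-hand side is finite almost everywhere. If $q>0$, it belongs to $L^q$ by \eqref{choice}. Conditioning on $\Xi$, we conclude that
\begin{equation}\label{Sbound}
\sum_{k\geq0}(S\tilde h_k+S\tilde P_k)\ \text{ is almost surely finite at every point and belongs to }B^q.
\end{equation}
So $\Phi$ can be applied term by term to $\tilde h:=\sum_k\tilde h_k$ and to $\sum_k\tilde P_k$. In particular, $Y=U+\Phi\tilde h$, and $\Phi\si(Y)$ is defined.

\emph{Step 3: the solution.} Since $U=V+\Phi\si(U)$, we obtain from \eqref{decomp} that
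\[ Z=V+\Phi\si(Y)-Y=\Phi\big(H_0-\si(U)\big)+\sum_{k\geq0}\Phi(\tilde P_k-\tilde h_k). \]
This field belongs to $B^2$ by \eqref{shift} and \eqref{close}. Up to time $t_0$ we have $Y=U$ and $Z=0$. Proposition~\ref{correct} yields a solution $X$ with $X-Y\in B^2$, which agrees with $U$ up to time $t_0$. As $\si(X)-\sum_k\tilde P_k\in B^2$, it follows from \eqref{Sbound} that $S\si(X)\in B^q$. Then $X\in B^q$ by the Burkholder-Davis-Gundy inequality.

Suppose that $\|X\|_{2,t_0+2}<\infty$. Then also $\|\Phi\tilde h\|_{2,t_0+2}<\infty$. Given $\Xi$, the variable $\Phi\tilde h(\xi)$ is Gaussian with standard deviation $S\tilde h(\xi)\geq S\tilde h_{k+1}(\xi)$. Let $K\subseteq[0,t_0+2]\times\R^d$ be a bounded set that contains all $D_k+\mathcal C$. Then for all $k$,
\[ \Big(\int_K\E[\Phi\tilde h(\xi)^2]\,\dd\xi\Big)^{1/2}\geq\|n_{w_{k+1}}\one_{D_k}\|_1\geq a_k|D_k|^{1/2}-1. \]
The right-hand side tends to infinity because $A_k\leq Ca_k$. This contradiction proves (2). The choices $t_0=2,4,6,\dots$ give solutions with different laws.
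\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqG}]
Let $X$ be a solution. For $d=1$, \eqref{weight} holds with $r=2$. Let $\tau$ be the first time $t$ at which $\int_0^t\|\,|H(s,\cdot)|\,\|_f^2\,\dd s$ reaches $N$. By It\^o's isometry and the Cauchy-Schwarz inequality in $\xi$,
\[ \int_{[0,T]\times\R^d}\E\Big[\Big(\int K_\xi H\one_{[0,\tau]}\,\dd\La\Big)^2\Big]\,\dd\xi\leq N\sup_\eta\int_{[0,T]\times\R^d}K_\xi(\eta)^2\,\dd\xi<\infty. \]
Since $H$ is integrable, almost surely $\tau=\infty$ for large $N$. So Lemma~\ref{path} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corG}]
The case $d=1$ is Theorem~\ref{uniqG}. If $\si(u)=O(|u|^{q/2})$ and $X\in B^q$ is a solution, then $\si(X)\in B^2$. Hence $X\in B^2$ and $X=U$. Otherwise $\si(a)/a^{q/2}$ or $\si(-a)/a^{q/2}$ is unbounded as $a\to\infty$, say the former. Then $\si$ is increasing near $+\infty$, so $\bar\si(a)\geq\P[\zeta\geq1]\,\si(a)$ for large $a$. Thus \eqref{N} holds, and Theorem~\ref{mainG} applies if $d\geq2$.
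\end{proof}

\subsection{Proofs for Section~\ref{levy}}

\begin{proof}[Proof of Theorem~\ref{mainL}(1)]
Let $X$ be a solution and $H$ be as in \eqref{weight}. We claim that, after increasing $r$ within the constraints of \eqref{Lass},
\begin{equation}\label{rsum}
\int\psi_r(H(\eta))\,\dd\eta<\infty\quad\text{almost surely.}
\end{equation}
If $d=1$, we take $r=2$, and \eqref{rsum} is just the integrability of $H$.

Let $d\geq2$, so that $p\leq2$. Condition \eqref{R} says that $\psi_p(A)\leq C\bar\nu(1/A)$ for large $A$. The function $A^{-p}\psi_p(A)$ is locally Lipschitz continuous with derivative $-pA^{-p-1}\bar\nu(1/A)$. So its logarithmic derivative is at most $-\delta/A$ for some $\delta>0$. For $\lambda\geq1$ and large $A$ this gives
\[ \bar\nu(1/(\lambda A))\leq\psi_p(\lambda A)\leq\lambda^{p-\delta}\psi_p(A)\leq C\lambda^{p-\delta}\bar\nu(1/A). \]
We may assume that $r>p-\delta$. Since $\psi_r(A)=r\int_1^\infty\bar\nu(1/(\lambda A))\lambda^{-r-1}\,\dd\lambda$, we then have $\psi_r\leq C(1+\psi_2)$ on $\R$. With $H':=\vp^{-1/2}H$, we distinguish whether $|zH'|$ exceeds $1$ or not and get
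\[ \psi_r(H)\leq\psi_2(H')+\vp^{r/2}\psi_r(H')\leq C\psi_2(H')+C\vp^{r/2}\one_{[0,T]}. \]
As $H'$ is integrable, \eqref{rsum} follows.

Now split the integral in \eqref{weight} according to whether $|zH|>1$ or $|zH|\leq1$. There are only finitely many jumps of the first kind. Each contributes a multiple of $\xi\mapsto K_\xi(\eta)$, which lies in $L^r([0,T]\times\R^d)$. Stop the second part when the integral in \eqref{rsum} reaches $N$. By the Burkholder-Davis-Gundy inequality and \eqref{weight}, the $r$th power of its norm in $L^r([0,T]\times\R^d)$ then has expectation at most $CN$. So Lemma~\ref{path} applies.
\end{proof}

For part (2) let $d\geq2$, fix $r'\in(r,p)$ and put
\[ j_0(x):=1\wedge x^2,\qquad j_1(x):=x^2\wedge|x|^{r'}. \]
If $w$ is symmetric and infinitely divisible with L\'evy measure $\Pi$ and without Gaussian part, then
\begin{equation}\label{ID}
\E[j_1(w)]\leq\int j_1\,\dd\Pi,\qquad\P[|w|\leq\lambda]\leq C\lambda\Big(\int j_0\,\dd\Pi\Big)^{-1/2}\quad\text{for }\lambda\geq1.
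\end{equation}
The first inequality follows by conditioning on the absolute values of the jumps, because $j_1(x)$ is a concave and subadditive function of $x^2$. The second, in which $C$ is universal, follows from the classical bound $C(\int j_0(x/\lambda)\,\Pi(\dd x))^{-1/2}$ for the concentration function \cite{Esseen}.

For $A\geq1$ and a bounded Borel set $D$ we define
\[ w^{A,D}(\xi):=\int G(\xi-\eta)\one_D(\eta)\,Az\one_{\{|Az|\leq1\}}\,\bar\pi_\La(\dd\eta,\dd z). \]
This field belongs to $B^r$. For $i=0,1$ we let $J_i^{A,D}(\xi)$ be the integral of $j_i$ with respect to the L\'evy measure of $w^{A,D}(\xi)$.

\begin{Lemma}\label{blockL}
Suppose that \eqref{R} fails. Let $K\subseteq[0,1]\times\R^d$ be a bounded Borel set, $T\geq1$ and $M>0$. Then there are $A_n\to\infty$ and Borel sets $D_n\subseteq K$ such that
\begin{enumerate}
\item $|D_n|(1+\bar\nu(1/A_n))\to0$ and $A_n^r|D_n|\geq M|K|/C$,
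\item $J_i^{A_n,D_n}-c_{i,n}\one_K\to0$ in $L^1([0,T]\times\R^d)$ for $i=0,1$ and some $c_{i,n}\in[M/C,CM]$.
\end{enumerate}
The constant $C$ does not depend on $M$.
\end{Lemma}

\begin{proof}
For $|b|\leq1$ let $\omega(b):=|b|^p$ if $d\geq3$ and $\omega(b):=b^2\log(\ee/|b|)$ if $d=2$. Then $|b|^p\leq\omega(b)\leq C|b|^r$, and $\omega(b)/b^2\to\infty$ as $b\to0$. By scaling, the set $\{G>\lambda,\ t\leq T\}$ has measure $c\lambda^{-p}$ for $\lambda\geq1$. Moreover, $G^2$ is integrable on $\{G\leq1,\ t\leq T\}$. Hence
\begin{equation}\label{omega}
\omega(b)/C\leq\int_{[0,T]\times\R^d}j_i(bG(\xi))\,\dd\xi\leq C\omega(b),\qquad|b|\leq1.
\end{equation}
The part of this integral outside a fixed neighborhood of the origin is $O(b^2)$.

Put $\psi_*(A):=\int_{|Az|\leq1}\omega(Az)\,\nu(\dd z)$, so that $\psi_*(A)\leq CA^r$. We claim that $\psi_*/\psi_2$ is unbounded on $[1,\infty)$. Suppose that $\psi_*\leq C_0\psi_2$, and choose $\eps\in(0,1)$ with $\omega(b)\geq2C_0b^2$ for $|b|\leq\eps$. Then $\psi_*(A)\leq C_0\bar\nu(\eps/A)+\psi_*(A)/2$, and therefore
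\[ \int_{|z|\leq\eps/A}|Az|^p\,\nu(\dd z)\leq\psi_*(A)\leq2C_0\bar\nu(\eps/A),\qquad A\geq1. \]
This is \eqref{R}, which we have excluded. So there are $A_n\to\infty$ with $\psi_*(A_n)/\psi_2(A_n)\to\infty$.

Let $\theta_n:=M/\psi_*(A_n)$. Then $\theta_n\psi_2(A_n)\to0$ and $\theta_n\to0$, and we may assume that $\theta_n\leq1$. Define
\[ \rho_{i,n}(\xi):=\theta_n\one_{[0,T]}(t)\int_{|A_nz|\leq1}j_i(A_nzG(\xi))\,\nu(\dd z). \]
By \eqref{omega}, the numbers $c_{i,n}:=\|\rho_{i,n}\|_{L^1}$ lie in $[M/C,CM]$. The mass of $\rho_{i,n}$ outside a neighborhood of the origin is $O(\theta_n\psi_2(A_n))$ and tends to $0$.

Choose $D_n\subseteq K$ with $|D_n\cap Q|=\theta_n|K\cap Q|$ for all cubes $Q$ of mesh $1/N_n$. Then (1) holds, and $J_i^{A_n,D_n}=\rho_{i,n}*(\theta_n^{-1}\one_{D_n})$ on $[0,T]\times\R^d$. If $N_n$ is large enough, (2) follows from Lemma~\ref{mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainL}(2)]
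\emph{Step 1: the iteration.} Starting from $A_0:=1$ and $D_0:=[0,1]^{d+1}$, we construct numbers $A_{k+1}\geq4A_k$ and sets $D_{k+1}\subseteq D_k$ with $A_{k+1}^r|D_{k+1}|\geq k+1$. Writing $w_k:=w^{A_k,D_k}$, we require each of the following five quantities to be at most $2^{-k-1}$, where $c_k$ is a suitable constant:
\begin{gather}
|D_{k+1}|\big(1+\bar\nu(1/A_{k+1})\big),\qquad\big\|J_0^{A_{k+1},D_{k+1}}-c_k\one_{D_k}\big\|_{L^1([0,k+1]\times\R^d)},\label{l1}\\
\|w_{k+1}\one_{D_k^c}\|_{*,k+1},\qquad\big\|(|w_0|+\dots+|w_{k+1}|)\one_{D_{k+1}}\big\|_{*,k+1},\label{l2}\\
\big\|\big(A_k\one_{\{|w_{k+1}|\leq2A_k\}}+|w_{k+1}|\one_{\{|w_{k+1}|>A_{k+1}\}}\big)\one_{D_k}\big\|_{*,k+1}.\label{l3}
\end{gather}
To see that this is possible, apply Lemma~\ref{blockL} with $K=D_k$ and $T=k+1$. Let $(A,D)$ run through the resulting sequence and write $w=w^{A,D}$. The quantities in \eqref{l1} tend to $0$. By \eqref{ID}, the integral of $\E[j_1(w)]$ over $[0,T]\times\R^d$ stays bounded, and its parts over $D_k^c$ and over $D$ tend to $0$. We have $|x|^r\leq\eps+C_\eps j_1(x)$ for every $\eps>0$, and $w_0,\dots,w_k\in B^r$. Hence the quantities in \eqref{l2} tend to $0$.

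The contribution of the second term in \eqref{l3} also tends to $0$, because $|w|^r\one_{\{|w|>A\}}\leq A^{r-r'}j_1(w)$. For the first term, \eqref{ID} gives
\[ \limsup\int_{D_k}\P[|w(\xi)|\leq2A_k]\,\dd\xi\leq CA_k|D_k|M^{-1/2}. \]
So all requirements are met if we first take $M$ large and then let $(A_{k+1},D_{k+1})$ be a sufficiently late member of the sequence.

\emph{Step 2: the coefficient.} Let $\si$ be smooth, even and increasing on $\R_+$, with $|\si'|\leq2$ and
\[ \si=0\ \text{ on }[0,1],\qquad\si=A_k\ \text{ on }[2A_k,A_{k+1}],\quad k\geq0. \]
Then $0\leq\si(u)\leq|u|$ and $|\si(u)-A_k|\leq A_k\one_{\{|u|\leq2A_k\}}+|u|\one_{\{|u|>A_{k+1}\}}$. Now fix $V$ and $t_0$, and put
\[ h_k:=A_k\one_{D_k},\qquad h:=\sum_{k\geq0}h_k,\qquad Y':=U+\sum_{k\geq0}\tilde w_k. \]
By \eqref{l1} and \eqref{l2}, Lemma~\ref{tele} applies. Together with \eqref{l3} and \eqref{shift}, it yields
\begin{equation}\label{resid}
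\si(Y')-\tilde h\in B^r.
\end{equation}

\emph{Step 3: integrability.} Since $h\leq2A_k$ on $D_k\setminus D_{k+1}$, we have
\[ \int\psi_2\big(G(\xi-\eta)h(\eta)\big)\,\dd\eta\leq4\sum_{k\geq0}\Big(J_0^{A_k,D_k}(\xi)+|D_k|\bar\nu(1/A_k)\Big). \]
By \eqref{l1}, this is finite for almost every $\xi$. Hence $\Phi\tilde h=\sum_k\Phi\tilde h_k$ is defined at every point. We put $Y:=U+\Phi\tilde h$.

By symmetry of $\nu$, the difference $\Phi\tilde h_k-\tilde w_k$ is the sum of the contributions of the jumps in $\tilde D_k$ with $|z|>1/A_k$. By \eqref{l1}, the expected number of these jumps is summable in $k$. Let $\tau_N$ be the time of the first such jump for some $k\geq N$. Then $\tau_N=\infty$ for all large $N$, almost surely. Up to time $\tau_N$,
\[ Y-Y'=\sum_{k<N}(\Phi\tilde h_k-\tilde w_k), \]
and the right-hand side belongs to $B^r$. So \eqref{resid} gives $(\si(Y)-\tilde h)\one_{[0,\tau_N]}\in B^r$ for all $N$.

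\emph{Step 4: the solution.} It follows that $\Phi\si(Y)$ is defined and that
\[ Z=V+\Phi\si(Y)-Y=\Phi\big(\si(Y)-\tilde h-\si(U)\big) \]
satisfies $Z\one_{[0,\tau_N]}\in B^r$. Proposition~\ref{correct} yields a solution $X$ which agrees with $U$ up to time $t_0$ and satisfies $(\si(X)-\tilde h)\one_{[0,\tau_N]}\in B^r$.

If $\|X\|_{r,t_0+2}$ were finite, so would be $\|\tilde h\one_{[0,\tau_N]}\|_{r,t_0+2}$. But $\tilde h$ vanishes outside a fixed bounded subset of $[0,t_0+2]\times\R^d$, and
\[ \int\tilde h(\xi)^r\,\dd\xi\geq\sup_kA_k^r|D_k|=\infty. \]
As $\P[\tau_N=\infty]>0$ for large $N$, this is a contradiction. The choices $t_0=2,4,6,\dots$ again give solutions with different laws.
\end{proof}

\end{document}
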